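\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[hidelinks]{hyperref}
\swapnumbers

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\Pic}{Pic}

\title[Universally defining $S$-integers]{A short proof that $S$-integers in function fields are universally definable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daans and Dittmann showed that rings of $S$-integers have diophantine complement in function fields in one variable over global fields, non-archimedean local fields and many other large fields.
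We give a short proof of their theorem, for the same base fields and in every characteristic, and obtain one formula which works for all $S$.
Their reciprocity exact sequence is replaced by one application of Serre duality and one Scharlau transfer.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a field.
A subset of $F^n$ is \emph{diophantine}, or \emph{existentially definable}, if it is the projection of the set of $F$-rational solutions of finitely many polynomial equations over $F$.
It is \emph{universally definable} if its complement is diophantine.
Building on \cite{Poo09}, Koenigsmann \cite{Koe16} proved that $\mathbb Z$ is universally definable in $\mathbb Q$.
This was extended to rings of $S$-integers of global fields in \cite{Par13, EM18, Daa21}.

Now let $F/K$ be a function field in one variable.
By a \emph{place} we mean a valuation of $F$ with value group $\mathbb Z$ which is trivial on $K$.
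For a finite set $S$ of places, the ring of $S$-integers is
\[ \mc O_S = \{ x \in F \mid v(x) \geq 0 \text{ for all places } v \notin S \}. \]
We prove the following; the classes $\mc K_d$ are recalled in Section~\ref{sec:application}.

\begin{thm*}[Theorem~\ref{T:main}]
Suppose that $K$ is a global field, or that $K$ has a finite extension which is large and belongs to $\mc K_d$ for some $d \geq 1$; the latter holds for all non-archimedean local fields.
Then every ring of $S$-integers $\mc O_S$ is universally definable in $F$.
The formula depends on $S$ only through the value of one parameter.
\end{thm*}

Apart from its last sentence, this is the main theorem of Daans and Dittmann \cite[Theorem~5.7]{DD26}.
Most of their paper is spent on an exact sequence
\[ I_q^{d+1}F \longrightarrow \bigoplus_v I_q^d(Fv) \longrightarrow I_q^dK \]
of quadratic Witt groups.
Its proof needs residue homomorphisms, their compatibility with transfers, a cohomological computation of the kernel of the transfer, and Milnor's exact sequence together with its analogue in characteristic $2$ from \cite{AJ06}.
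The sequence is then used to construct so-called Pfister strata, one for each $S$ of odd cardinality.
We use none of these, and we do not reprove the sequence.

Here is the plan.
Fix a place $v_0$ of degree one and a Pfister form $q_0$ which is anisotropic at $v_0$.
A Pfister form which agrees with $q_0$ at $v_0$ must be anisotropic at a second place: otherwise Serre duality produces a differential with exactly one pole, and that pole simple.
Conversely, an explicit transfer shows that the second place can be prescribed and made unique.
The valuation ring of this place is a sum of two diophantine semilocal rings, and its maximal ideal is detected by the product of the entries of the form.

We take two substantial results from the literature, both of which are also inputs of \cite{DD26}.
One is the uniform existential definition, due to Becher, Daans and Dittmann \cite{BDD}, of the semilocal ring attached to a Pfister form.
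The other is the linkage of $3$-fold Pfister forms in function fields over non-real global fields and non-archimedean local fields \cite{Sur20, Daa24}.
Both are stated in Section~\ref{sec:application}.

Several ideas below have earlier sources.
Semilocal rings and reciprocity are the basis of the method of \cite{Poo09, Koe16}.
Halving a divisor class over a constant extension and transferring back is a step in the proof of \cite[Theorem~3.2]{DD26}; what we add is that the resulting form can be examined directly over the completions.
Proposition~\ref{P:second} is a relative of the residue theorem for bilinear forms of Geyer, Harder, Knebusch and Scharlau \cite{GHKS70}.
Finally, the use in Section~\ref{sec:places} of two forms with a fixed difference is the `ramification matching' applied by Hu \cite[Lemma~6.3]{Hu26} to central simple algebras over global fields.
Integral presentations and disjoint exceptional sets appear there as well.

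Section~\ref{sec:forms} contains three lemmas on Pfister forms, and Section~\ref{sec:reciprocity} the two statements which replace the exact sequence.
The defining formula is given in Section~\ref{sec:places}, and the theorem is deduced in Section~\ref{sec:application}.

\section{Pfister forms, places, transfers}\label{sec:forms}

Our reference for quadratic forms is \cite{EKM08}.
Let $k$ be a field.
We write $\mf b$ for the polar form of the quadratic form under discussion.
For $a_1, \dots, a_n \in k^\times$ and $b \in k$ with $1 + 4b \neq 0$, we have the $n$-fold bilinear Pfister form and the $(n+1)$-fold (quadratic) \emph{Pfister form}
\begin{align*}
\lla a_1, \dots, a_n \rra &= \langle 1, -a_1 \rangle \otimes \dots \otimes \langle 1, -a_n \rangle, \\
\lla a_1, \dots, a_n, b ]] &= \lla a_1, \dots, a_n \rra \otimes (X^2 - XY - bY^2).
\end{align*}
An isotropic Pfister form is hyperbolic.
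In the Witt group of non-singular even-dimensional quadratic forms, the scalar multiples of $n$-fold Pfister forms generate a subgroup $I_q^nk$.
We denote the class of $q$ by $[q]$.

As in \cite{DD26}, let $\dim_2 k$ be the cohomological $2$-dimension of $k$ if $\charac k \neq 2$, and $1 + \log_2 [k : k^2]$ if $\charac k = 2$.
Suppose that $1 \leq n = \dim_2 k < \infty$.
We use the following standard facts.
Finite extensions of $k$ have $2$-dimension $n$, function fields in one variable over $k$ have $2$-dimension $n+1$, and $I_q^{n+1}k = 0$.
(For $\charac k \neq 2$, see \cite[Theorem~6.5.14]{NSW08} and \cite[Fact~16.2, Theorem~23.7]{EKM08}; in characteristic $2$ one counts dimensions over $k^2$.)
Hence $c\gamma = \gamma$ for all $c \in k^\times$ and $\gamma \in I_q^nk$.
In particular $2 I_q^nk = 0$, every element of $I_q^nk$ is a sum of classes of $n$-fold Pfister forms, and each such form represents all of $k^\times$.
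Moreover:
\begin{equation}\label{eq:onto}
\parbox{0.85\textwidth}{If $\charac k = 2$ and $B$ is an anisotropic $(n-1)$-fold bilinear Pfister form over $k$, then $z \mapsto B(z,z)$ takes every value in $k$.}
\end{equation}
Indeed, the values form a $k^2$-subspace of dimension $2^{n-1} = [k:k^2]$.

\emph{Until the end of Section~\ref{sec:places}, $K$ is a field with $1 \leq d = \dim_2 K < \infty$, and $F/K$ is a function field in one variable.}
A place $v$ has valuation ring $\mc O_v$, residue field $Fv$ and completion $F_v$.
For a $(d+1)$-fold Pfister form $q = \lla a_1, \dots, a_d, b ]]$ over $F$, put
\[ \Delta q = \{ v \mid q \text{ is anisotropic over } F_v \}, \qquad R(q) = \bigcap_{v \in \Delta q} \mc O_v, \]
with $R(q) = F$ if $\Delta q$ is empty.
To the chosen presentation of $q$ we attach the element
\[ D = (1+4b)\, a_1 \cdots a_d \in F^\times. \]

\begin{lem}\label{L:hensel}
If $a_1, \dots, a_d, b \in \mc O_v$ and $v(D) = 0$, then $q$ is hyperbolic over $F_v$.
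In particular, $\Delta q$ is finite.
\end{lem}
\begin{proof}
The reduction of $q$ is a $(d+1)$-fold Pfister form over the finite extension $Fv$ of $K$.
It is therefore isotropic, and since it is non-singular, Hensel's Lemma lifts a non-trivial zero to $F_v$.
\end{proof}

In characteristic $2$, the next lemma rests on finding an integral last entry, for which see also \cite[Corollary~4.16]{BDD}.
We give a direct argument.

\begin{lem}\label{L:presentation}
Let $v \in \Delta q$.
Then $q$ has a presentation with $a_1, \dots, a_d, b \in \mc O_v$ and $v(D) \leq d+1$.
\end{lem}
\begin{proof}
We may multiply each $a_i$ by a square so that $v(a_i) \in \{0,1\}$.
If $\charac F \neq 2$, then $\lla b ]] \cong \langle 1, -(1+4b) \rangle$, so we may do the same with $1+4b$, and we are done.
If $\charac F = 2$, then $1 + 4b = 1$, and it suffices to find a presentation with $b \in \mc O_v$.

Let $U$ be the subspace on which all $Y$-coordinates vanish.
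Then $U = U^\perp$, and $q(U) = F$ by \eqref{eq:onto}.
Fix a vector $z \notin U$, and $u_0 \in U$ with $\mf b(z, u_0) = 1$.
For every $z' \in z + U$, the polynomial $q(z' + Tu_0) = q(u_0)T^2 + T + q(z')$ has no root in $F_v$, so $v(q(z')) \leq -v(q(u_0))$ by Hensel's Lemma.
We may thus assume that $v(q(z))$ is maximal on the coset $z + U$.

Put $c = q(z)$, choose $u \in U$ with $q(u) = c$, and put $e = q(z+u) = \mf b(z,u)$.
By maximality $v(e) \leq v(c)$, so $b' = (c/e)^2$ lies in $\mc O_v$.
Now
\[ q\big(Xz + (c/e)Yu\big) = c\,(X^2 + XY + b'Y^2). \]
As $cq \cong q$, the form $\lla b' ]]$ is a subform of $q$.
Hence $q \cong \lla a_1', \dots, a_d', b' ]]$ for some $a_i' \in F^\times$, by \cite[Proposition~24.1]{EKM08}.
\end{proof}

For a finite extension $E/k$ and a non-zero $k$-linear map $s \colon E \to k$, the \emph{transfer} $s_*$ sends a form $\varphi$ over $E$ to the form $s \circ \varphi$ over $k$.
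It satisfies the projection formula $s_*(B \otimes \varphi_E) = s_*(B) \otimes \varphi$, for $B$ bilinear over $E$ and $\varphi$ quadratic over $k$.
The following lemma is known; part (b) is obtained in \cite[Lemma~3.8]{DD26} by Galois cohomology.

\begin{lem}\label{L:transfer}
\begin{enumerate}[(a)]
\item $s_*(I_q^nE) \subseteq I_q^nk$ for all $n \geq 1$.
\item If $\dim_2 k = d$, then $s_*(I_q^dE) = I_q^dk$.
\end{enumerate}
\end{lem}
\begin{proof}
Any other choice of $s$ has the form $x \mapsto s(cx)$ with $c \in E^\times$.
So both statements are independent of $s$, and may be checked step by step in a tower.
In characteristic not $2$, part (a) is \cite[Satz~3.3]{Ara75}.
In characteristic $2$, it is \cite[Corollary~34.17]{EKM08} for quadratic extensions, and it holds with equality for separable extensions by \cite[Theorem~2.7]{AB89}.
This proves (a).

For (b), we may by (a) enlarge $E$ to a normal extension.
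In characteristic not $2$, a Sylow $2$-subgroup of its automorphism group splits it into a step of odd degree and quadratic steps.
In characteristic $2$, only inseparable quadratic steps are left to consider.
So let $\gamma$ be an anisotropic $d$-fold Pfister form over $k$.
If $\charac k \neq 2$ and $[E:k]$ is odd, then $s_*[\gamma_E] = [s_*\langle 1 \rangle \otimes \gamma] = [E:k] \cdot [\gamma] = [\gamma]$.

It remains to treat $E = k(\sqrt a)$, in any characteristic.
Write $\gamma = B \otimes \rho$ with $B$ a bilinear Pfister form, where $\rho = X^2$ if $\charac k \neq 2$, and $\rho = \lla b ]]$ otherwise.
In both cases $B$ represents $a$, in the second by \eqref{eq:onto}.
Since $a$ is not a square, $a = x^2 - c$, where $x \in k$ and $-c \neq 0$ is a value of the pure subform of $B$.
Hence $B \cong \lla c \rra \otimes B_1$ for a bilinear Pfister form $B_1$ \cite[Section~6]{EKM08}.
Put $\theta = x + \sqrt a$, so that $\theta^2 = 2x\theta - c$, and take $s$ with $s(1) = 1$, $s(\theta) = 0$.
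Then $s_*\langle 1 \rangle \cong \lla c \rra$, while the binary form $s_*\langle \theta \rangle$ is isotropic, hence zero in the Witt ring.
By the projection formula, $s_*[\lla \theta \rra \otimes (B_1 \otimes \rho)_E] = [\gamma]$.
\end{proof}

\section{Reciprocity for two places}\label{sec:reciprocity}

In this section, $F$ is the function field of a smooth, projective, geometrically integral curve $C/K$.
We fix a place $v_0$ of degree one, an element $\pi \in F$ with $v_0(\pi) = 1$, and an anisotropic $d$-fold Pfister form $\alpha$ over $K$.
Put
\[ q_0 = \alpha_F \perp -\pi\alpha_F. \]

\begin{prop}\label{P:second}
Let $q$ be a $(d+1)$-fold Pfister form over $F$ which is isometric to $q_0$ over $F_{v_0}$.
Then $\Delta q$ contains a place different from $v_0$.
\end{prop}
\begin{proof}
Suppose that $q$ is hyperbolic over $F_v$ for all $v \neq v_0$.
Let $V$ be the underlying space of $q$.
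Choose a canonical divisor $W = \sum_v W_v \cdot v$ with $W_{v_0} = 0$, and let $N_v = \{ t \in F_v \mid v(t) \geq -W_v \}$.
For a lattice $\Lambda_v$ in $V \otimes F_v$, put $\Lambda_v^\# = \{ z \mid \mf b(z, \Lambda_v) \subseteq N_v \}$.

For each $v \neq v_0$ we choose $\Lambda_v$ with $\Lambda_v^\# = \Lambda_v$ and $q(\Lambda_v) \subseteq N_v$.
For almost all $v$, the lattice spanned by a fixed basis of $V$ will do.
For the others, write $q = \sum_i X_iY_i$ over $F_v$ and take the lattice given by $v(X_i) \geq 0$, $Y_i \in N_v$.
Over $F_{v_0} = K(\!(\pi)\!)$, write $q(x,y) = \alpha(x) - \pi\alpha(y)$.
With $A = K[\![\pi]\!]^m$ and $m = \dim \alpha$, take
\[ \Lambda_{v_0} = A \oplus \pi^{-1}A, \qquad\text{so that}\qquad \Lambda_{v_0}^\# = A \oplus A. \]
Since $\alpha$ is anisotropic over $K$, we have $v_0(q(z)) = -1$ for all $z \in \Lambda_{v_0} \setminus \Lambda_{v_0}^\#$.

The lattices $\Lambda_v^\# \subseteq \Lambda_v$ define vector bundles $\mc E^\# \subseteq \mc E$ on $C$.
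The quotient has dimension $m$ over $K$, and $\mf b$ identifies $\mc E^\#$ with $\mc E^\vee \otimes \mc O_C(W)$.
Serre duality gives $h^1(\mc E) = h^0(\mc E^\#)$ and $h^1(\mc E^\#) = h^0(\mc E)$, whence
\[ 0 < m = \chi(\mc E) - \chi(\mc E^\#) = 2\big(h^0(\mc E) - h^0(\mc E^\#)\big). \]
So $\mc E$ has a global section $z$ which is not a section of $\mc E^\#$.
Then $q(z)$ is a global section of $\mc O_C(W + v_0)$ but not of $\mc O_C(W)$.
This is impossible: by Riemann--Roch, both spaces of sections have dimension equal to the genus of $C$.
\end{proof}

\begin{prop}\label{P:prescribe}
For every place $w \neq v_0$, there is a class $\xi \in I_q^{d+1}F$ which equals $[q_0]$ over $F_{v_0}$ and vanishes over $F_v$ for all $v \notin \{v_0, w\}$.
\end{prop}
\begin{proof}
Let $P_0, P \in C(\overline K)$ lie over $v_0$ and $w$, respectively.
The group $\Pic^0(C_{\overline K})$ is divisible, being the group of $\overline K$-points of an abelian variety.
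So there is $f \in \overline K(C)^\times$ which has odd order at $P$ and $P_0$ and even order elsewhere.
Choose a finite extension $L/K$ over which $f$ and all its zeros and poles are defined, and a non-zero $K$-linear map $s \colon L \to K$.
We also write $s$ for its extension to $FL = F \otimes_K L \to F$.
By Lemma~\ref{L:transfer}(b), there is an orthogonal sum $\beta$ of $d$-fold Pfister forms over $L$ with $s_*[\beta] = [\alpha]$.
Put
\[ \xi = s_*[\lla f \rra \otimes \beta_{FL}] = [\alpha_F] - s_*[f\beta_{FL}]. \]
By Lemma~\ref{L:transfer}(a), $\xi \in I_q^{d+1}F$.

Let $v \neq w$, and put $e = \pi$ if $v = v_0$ and $e = 1$ otherwise.
At every place $u$ of $FL$ above $v$, the element $f/e$ has even value, so it is a unit $\varepsilon$ times a square.
Lemma~\ref{L:hensel}, applied to $FL/L$ and to each summand of $\beta$, shows that $\lla \varepsilon \rra \otimes \beta$ is hyperbolic over $(FL)_u$.
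Thus $f\beta \cong e\beta$ over each factor of the ring
\[ F_v \otimes_K L = \prod_{u \mid v} (FL)_u, \]
and hence over the ring itself.
Composing with the $F_v$-linear map $1 \otimes s$, we find that $s_*(f\beta) \cong e \cdot s_*(\beta)$ over $F_v$.
Therefore $\xi = [\alpha] - [e\alpha]$ over $F_v$, as required.
\end{proof}

\section{Quantifying over places}\label{sec:places}

We show that, under suitable hypotheses, the set
\[ M(F/K) = \{ (x,y) \in F^2 \mid v(x) > 0 \text{ and } v(y) \geq 0 \text{ for some place } v \} \]
is diophantine.
The hypotheses are those of \cite[Section~5]{DD26}:
\begin{enumerate}[(A)]
\item $I_q^dK \neq 0$.
\item Every element of $I_q^{d+1}F$ is the class of a $(d+1)$-fold Pfister form.
\item The set of $(a_1, \dots, a_d, b, t) \in F^{d+2}$ with $(1+4b)a_1 \cdots a_d \neq 0$ and $t \in R(\lla a_1, \dots, a_d, b ]])$ is diophantine.
\end{enumerate}
Note that every finite set of places is the set of poles of some element of $F$: by Riemann--Roch each place is the only pole of some function, and we may add these functions.

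\begin{thm}\label{T:places}
Let $F$ be the function field of a smooth, projective, geometrically integral curve over $K$ with at least two rational points.
If \textup{(A)}, \textup{(B)} and \textup{(C)} hold, then $M(F/K)$ is diophantine.
\end{thm}
\begin{proof}
Choose $v_0$, $\pi$, $\alpha$ and $q_0$ as in Section~\ref{sec:reciprocity}; the form $\alpha$ exists by (A).
Let $Z$ be the set of zeros and poles of $\pi$, so that $\Delta q_0 \subseteq Z$ by Lemma~\ref{L:hensel}.
Fix $r, r' \in F$ whose sets of poles are $Z \setminus \{v_0\}$ and $\{v_0\}$, respectively.

\emph{Claim.}
Let $x, y \in F$.
There is a place $w \notin Z$ with $w(x) > 0$ and $w(y) \geq 0$ if and only if there are $(d+1)$-fold Pfister forms $q = \lla a_1, \dots, a_d, b ]]$ and $q'$ over $F$ such that
\begin{enumerate}[(i)]
\item $[q] = [q_0] + [q']$;
\item $r \in R(q)$ and $r' \in R(q')$;
\item $a_1, \dots, a_d,\ b,\ x^{d+1}/D$ and $y$ lie in $R(q) + R(q')$.
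\end{enumerate}

Suppose that (i)--(iii) hold.
By (ii), $q'$ is hyperbolic over $F_{v_0}$, so $q \cong q_0$ over $F_{v_0}$ by (i).
Proposition~\ref{P:second} gives $w \in \Delta q$ with $w \neq v_0$, and (ii) forces $w \notin Z$.
Then $q_0$ is hyperbolic over $F_w$, so $w \in \Delta q'$ by (i).
Hence the elements listed in (iii) lie in $\mc O_w$.
Lemma~\ref{L:hensel} now shows that $w(D) > 0$.
Thus $w(x) > 0$ and $w(y) \geq 0$.

Conversely, let $w \notin Z$ with $w(x) > 0$ and $w(y) \geq 0$.
By Proposition~\ref{P:prescribe} and (B), there is a Pfister form $q$ with $\Delta q \subseteq \{v_0, w\}$ which is isometric to $q_0$ over $F_{v_0}$.
By Proposition~\ref{P:second}, $w \in \Delta q$.
Present $q$ as in Lemma~\ref{L:presentation} for the place $w$; then all the elements in (iii) lie in $\mc O_w$.
By (B) again, there is $q'$ satisfying (i).
We have $v_0 \notin \Delta q'$, so (ii) holds and $\Delta q \cap \Delta q' \subseteq \{w\}$.
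Given $t \in \mc O_w$, weak approximation provides $t_1 \in R(q)$ such that $t - t_1$ is integral on $\Delta q' \setminus \Delta q$, and then $t - t_1 \in R(q')$.
So $\mc O_w \subseteq R(q) + R(q')$, which gives (iii) and proves the claim.

Condition (i) says that $q_0 \perp q'$ is isometric to the sum of $q$ and $2^d$ hyperbolic planes.
This is a diophantine condition on the entries of $q$ and $q'$.
Conditions (ii) and (iii) are diophantine by (C).
So the set $M_Z$ of pairs $(x,y)$ described in the claim is diophantine.

Finally, let $v_0'$ be a second place of degree one.
By weak approximation, choose $\pi$ above with $v_0'(\pi) = 0$, and then a uniformiser $\pi'$ for $v_0'$ which is a unit at all places in $Z$.
The set $Z'$ of zeros and poles of $\pi'$ is disjoint from $Z$.
Hence $M(F/K) = M_Z \cup M_{Z'}$, and both sets on the right are diophantine.
\end{proof}

\section{Application to rings of $S$-integers}\label{sec:application}

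A field $K$ is \emph{large} if the set of rational points of any smooth $K$-curve is empty or infinite.
Local fields are large, and so are finite extensions of large fields \cite{Pop14}.
For $d \geq 1$, the class $\mc K_d$ of \cite{DD26} consists of the fields $K$ such that $\dim_2 K = d$, some finite extension of $K$ satisfies (A), and every function field in one variable over $K$ satisfies (B).
(Condition (B) is the \emph{linkage} of $(d+1)$-fold Pfister forms; recall that $I_q^{d+2}F = 0$.)

Non-real global fields and non-archimedean local fields belong to $\mc K_2$.
The first two conditions are classical.
For the third, see \cite[Proposition~3.5 and Examples~3.7]{Daa24}; in characteristic $0$ it follows from a theorem of Suresh \cite{Sur20}.
Our other input is the following, which we state in the form in which it enters the proof of \cite[Theorem~5.7]{DD26}.

\begin{thm}[{\cite[Theorems~9.17 and~10.13]{BDD}}]\label{T:BDD}
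Let $K \in \mc K_d$ be a non-real global field or a large field, with $d \geq 1$ and $I_q^dK \neq 0$.
Then \textup{(C)} holds for every regular function field in one variable $F/K$.
\end{thm}

It does not matter here whether $\Delta q$ is defined with completions or with henselisations, since by Hensel's Lemma a smooth quadric with a point over the completion has one over the henselisation.

\begin{thm}\label{T:main}
Let $K$ be a global field, or a field with a finite extension which is large and belongs to $\mc K_d$ for some $d \geq 1$.
Let $F/K$ be any function field in one variable.
Then $M(F/K)$ is diophantine.
Consequently there is a universal formula $\varphi(x,y)$, with coefficients in $F$, such that every ring of $S$-integers $\mc O_S$ is defined by $\varphi(x, y_S)$ for some $y_S \in F$.
\end{thm}
\begin{proof}
We work inside an algebraic closure of $F$.
Let $K' \in \mc K_d$ be the finite extension in the hypothesis; if $K$ is global, take $K' = K(\sqrt{-1})$ and $d = 2$.
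The field $F\overline K$ is the function field of a smooth projective curve over $\overline K$.
Hence, for every sufficiently big finite extension $L/K'$, the field $FL$ is the function field of a smooth, projective, geometrically integral curve over $L$ with two rational points.
We take $L$ to contain a finite extension $L_0$ of $K'$ with $I_q^dL_0 \neq 0$.
Then $I_q^dL \neq 0$ by Lemma~\ref{L:transfer}(b).
It follows that $L \in \mc K_d$, and $L$ is non-real global or large.
So $FL/L$ satisfies (A) and (B), and it satisfies (C) by Theorem~\ref{T:BDD}.
By Theorem~\ref{T:places}, $M(FL/L)$ is diophantine over $FL$.

Up to normalisation, the places of $F/K$ are exactly the restrictions of the places of $FL/L$.
Thus $M(F/K) = M(FL/L) \cap F^2$.
Expanding all unknowns and equations in an $F$-basis of $FL$ shows that this set is diophantine over $F$.

Given $S$, choose $y_S \in F$ whose set of poles is $S$.
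An element $x \in F$ lies outside $\mc O_S$ precisely when it has a pole which is not a pole of $y_S$, that is, when
\[ \exists x' \ \big( xx' = 1 \ \wedge\ (x', y_S) \in M(F/K) \big). \]
The negation of this condition is the required formula.
\end{proof}

\begin{rem}
For arbitrary $y \in F$, the formula $\varphi(x,y)$ defines the integral closure of $K[y]$ in $F$.
So `$x$ is not integral over $K[y]$' is a diophantine relation in $x$ and $y$.
The consequences drawn in \cite[Corollary~5.9, Theorem~5.11]{DD26}, on computably enumerable sets and on finitely generated subalgebras, follow from Theorem~\ref{T:main} by the arguments given there.
\end{rem}

\begin{thebibliography}{GHKS70}

\bibitem[AB89]{AB89} R.~Aravire and R.~Baeza, \emph{The behavior of the $\nu$-invariant of a field of characteristic $2$ under finite extensions}, Rocky Mountain J. Math. 19 (1989), 589--600.

\bibitem[AJ06]{AJ06} R.~Aravire and B.~Jacob, \emph{Quadratic forms over rational function fields in characteristic $2$}, Pacific J. Math. 228 (2006), 19--51.

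\bibitem[Ara75]{Ara75} J.~Kr.~Arason, \emph{Cohomologische Invarianten quadratischer Formen}, J. Algebra 36 (1975), 448--491.

\bibitem[BDD]{BDD} K.~J.~Becher, N.~Daans and P.~Dittmann, \emph{Uniform existential definitions of valuations in function fields in one variable}, arXiv:2311.06044. Numbering as cited in \cite{DD26}.

\bibitem[Daa21]{Daa21} N.~Daans, \emph{Universally defining finitely generated subrings of global fields}, Doc. Math. 26 (2021), 1851--1869.

\bibitem[Daa24]{Daa24} N.~Daans, \emph{Linkage of Pfister forms over semi-global fields}, Math. Z. (2024), doi:10.1007/s00209-024-03598-2.

\bibitem[DD26]{DD26} N.~Daans and P.~Dittmann, \emph{Universally defining subrings in function fields}, J. reine angew. Math. (2026), doi:10.1515/crelle-2026-0026; arXiv:2404.02749.

\bibitem[EKM08]{EKM08} R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ. 56, 2008.

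\bibitem[EM18]{EM18} K.~Eisentr\"ager and T.~Morrison, \emph{Universally and existentially definable subsets of global fields}, Math. Res. Lett. 25 (2018), 1173--1204.

\bibitem[GHKS70]{GHKS70} W.-D.~Geyer, G.~Harder, M.~Knebusch and W.~Scharlau, \emph{Ein Residuensatz f\"ur symmetrische Bilinearformen}, Invent. Math. 11 (1970), 319--328.

\bibitem[Hu26]{Hu26} G.~Hu, \emph{Diophantine definitions of nonsplitting for central simple algebras over global fields}, arXiv:2611.10924.

\bibitem[Koe16]{Koe16} J.~Koenigsmann, \emph{Defining $\mathbb Z$ in $\mathbb Q$}, Ann. of Math. 183 (2016), 73--93.

\bibitem[NSW08]{NSW08} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Par13]{Par13} J.~Park, \emph{A universal first-order formula defining the ring of integers in a number field}, Math. Res. Lett. 20 (2013), 961--980.

\bibitem[Poo09]{Poo09} B.~Poonen, \emph{Characterizing integers among rational numbers with a universal-existential formula}, Amer. J. Math. 131 (2009), 675--682.

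\bibitem[Pop14]{Pop14} F.~Pop, \emph{Little survey on large fields -- old \& new}, in: Valuation theory in interaction, Eur. Math. Soc., 2014, 432--463.

\bibitem[Sur20]{Sur20} V.~Suresh, \emph{Third Galois cohomology group of function fields of curves over number fields}, Algebra Number Theory 14 (2020), 701--729.

\end{thebibliography}
\end{document}
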